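\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{{\cal H}}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Limits on Creep and Roughness in\\
the Randomly Pinned Planar Flux Array}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove bounds on the IV characteristic and the roughness of the random
phase model of a planar flux array, at every positive temperature and every
pinning strength. On an $L\times L$ lattice with $L\ge 1/F$, a small force
$F$ produces a velocity of at least $\exp[-F^{-1/5-\epsilon}(\ln L)^C]$.
The creep exponent of such samples is thus at most $1/5$, below the value
$1/4$ expected for a single line. The proof has two parts. The logarithm of
the relaxation time is bounded by the {\it first} power of the static width,
up to logarithms. The width itself grows with an exponent of at most $1/3$,
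improving the known bound $1/2$. If the width is polylogarithmic, as the
renormalization group predicts, the same argument excludes every positive
creep exponent.
\end{abstract}
\maketitle

The voltage across a pinned flux array at small current is set by the
barriers that the flux lines must cross. Theories of the vortex
glass~\cite{mpaf} and of collective creep~\cite{creep} estimate these
barriers by {\it assuming} that they scale like the static elastic energy.
This gives a velocity $v\sim\exp(-F^{-\mu})$ under a force $F$, with
$\mu=1/4$ for one line in a plane~\cite{iv}. The assumption is hard to
control, since equilibrium averages say little about the rare configurations
through which a moving system must pass.

An array of lines confined to a plane is the standard test of these ideas.
Batrouni and Hwa~\cite{bh} simulated its random phase model. They found
nonlinear IV curves below the expected glass temperature, but with a far
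weaker nonlinearity than predicted, and no static anomaly. One explanation
they raised was a purely dynamic transition. Simulations at stronger pinning
later revealed departures from the pure statics~\cite{num}. However, no
simulation reaches the limit of small force. To our knowledge, no bound on
the creep exponent of this model has been proved.

In this paper we bound the dynamics in terms of the statics, with no
assumption about barriers. We also prove a new bound on the statics, and
the two together give an unconditional lower bound on the IV curve.

We take the model of Ref.~\cite{bh} on an $L\times L$ periodic lattice,
\begin{equation}
\cH=\frac\kappa2\sum_{\av{xy}}(u_x-u_y)^2+\sum_xW(u_x-\theta_x),
\qquad W(u)=-\lambda\cos2\pi u . \label{H}
\end{equation}
The phases $\theta_x$ are independent and uniform modulo $1$. Any other
smooth $W$ of period $1$ would do. The dynamics is
\begin{equation}
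\partial_tu_x=-\frac{\partial\cH}{\partial u_x}+F+\eta_x,\qquad
\av{\eta_x(t)\eta_y(0)}=2T\delta_{xy}\delta(t). \label{eom}
\end{equation}
The IV characteristic of a sample is $v(F)=\lim_{t\to\infty}\av{u_x(t)}/t$.
The limit exists because $u$, modulo a global integer shift, is an ergodic
diffusion. Brackets denote thermal averages, an overbar denotes the disorder
average, and $\|X\|_q=(\overline{|X|^q})^{1/q}$.

Just below $T_g=\kappa/\pi$, with $\tau=1-T/T_g$, the renormalization group
(RG) predicts~\cite{rg,ts}
\begin{equation}
v\propto F^{1+1.78\tau},\qquad
C(r)\equiv\overline{\av{(u_r-u_0)^2}}\propto\tau^2\ln^2r . \label{rg}
\end{equation}
The static amplitude has since been computed to two loops~\cite{two}.
Variational methods gave $C(r)\sim\ln r$~\cite{var}, while a Bethe ansatz for
the line array gave $C(r)\sim r$~\cite{bk}. Rigorous results are much weaker.
Garban and Sep\'ulveda~\cite{gs} proved a logarithmic lower bound on the
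fluctuations at high temperature. Dembin, Elboim, Hadas and
Peled~\cite{dehp} proved that ground state displacements in a square of side
$\ell$ are at most of order $\ell^{1/2}$, which still allows $C(r)\sim r$.

Our results hold for all $\kappa,T>0$ and all $\lambda$. Constants $c,C>0$
may depend on these parameters and on the exponents $\epsilon,\delta,b$
below, and may change from line to line.

{\bf (I)} {\it Let $\epsilon>0$, let $F>0$ be sufficiently small, and let
$L\ge1/F$. In all but a fraction $1/L$ of the samples,}
\begin{equation}
v(F)\ge\exp\left[-F^{-1/5-\epsilon}(\ln L)^C\right]. \label{iv}
\end{equation}

{\bf (II)} {\it Let $\epsilon>0$. In equilibrium in any square of side at most
$\ell$, with $u=0$ outside,
\begin{equation}
\|\av{u_x}\|_q\le q^b\,w(\ell)\qquad\mbox{for all $x$ and all $q\ge2$},
\label{width}
\end{equation}
with $b=3/2$ and $w(\ell)=C\ell^{1/3+\epsilon}$. Moreover,
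$\overline{\av{u_x^2}}\le C\ell^{2/3+2\epsilon}$.}

{\bf (III)} {\it Suppose that Eq.~(\ref{width}) holds for some odd
$\ell\le L/2$, with any $b\ge0$ and $w(\ell)\ge1$. Put
$h=\lceil w(\ell)(\ln L)^{b+8}\rceil$. If $L$ is large and
$Ch/\ell^2\le F\le1$, then in all but a fraction $1/L$ of the samples}
\begin{equation}
v(F)\ge\exp(-Ch\ln^6L). \label{gen}
\end{equation}

For $w\sim\ell^\nu$ we may take $\ell\sim F^{-1/(2-\nu)}$ up to logarithms,
so (III) bounds the creep exponent by $\nu/(2-\nu)$. This is half of the usual
scaling estimate. With $\nu=1/3+\epsilon$ it gives (I), after renaming
$\epsilon$. It remains to prove (III) and (II).

We rescale $\cH$, $F$ and $t$ so that $T=1$. A quantity is
{\it negligible} if it is $O(L^{-n})$ for every $n$. A property holds for
{\it typical} samples if it fails for a negligible fraction of them. We
will impose only polynomially many such properties, with uniform estimates.
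Note that $h\le L^2$ in (III).

Two standard features of the model are used throughout. The first is
order~\cite{order}. For a common noise, raising the initial data, the boundary
values or the force raises the solution of Eq.~(\ref{eom}). In equilibrium
we allow arbitrary one-site potentials, including hard walls. Raising the
boundary values or the walls, or multiplying the weight by increasing
one-site factors, raises the Gibbs measure. This means that the old and new
measures can be coupled with $u\le u'$. Also, adding one integer to $u$, the
boundary values and the walls is a symmetry of Eq.~(\ref{H}). Hence, for
fixed walls, the Gibbs measures with boundary values $\sigma$ and $\sigma'$
can be coupled so that
\begin{equation}
\sigma\le\sigma'\le\sigma+1\quad\Longrightarrow\quad u\le u'\le u+1 .
\label{unit}
\end{equation}
Indeed, heat bath updates made with a common quantile preserve both
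inequalities.

The second feature is the statistical tilt symmetry~\cite{sts}: for any fixed
function $\phi$, the phases $\theta-\phi$ have the same law as $\theta$. Let
$Q$ be a square with $u=0$ outside. Write its elastic energy as
$\frac12(u,Au)$ and its partition function as $e^{f(\theta)}$. For $\phi$
vanishing outside $Q$, the substitution $u\to u+\phi$ gives
\begin{equation}
\ln\av{e^{(A\phi,u)}}=\tfrac12(\phi,A\phi)+f(\theta-\phi)-f(\theta).
\label{tilt}
\end{equation}
The term linear in $\phi$ is
\begin{equation}
X(\phi)\equiv\av{(A\phi,u)}=\partial_sf(\theta-s\phi)|_{s=0}
=-\sum_x\phi_x\av{W'(u_x-\theta_x)} . \label{X}
\end{equation}
Integrating along a segment and using the symmetry, we obtain
\begin{equation}
\|f(\theta-\phi')-f(\theta-\phi)\|_q\le\|X(\phi'-\phi)\|_q . \label{lip}
\end{equation}

Apply this to the Green function $G_x=A^{-1}\delta_x$, for which
$X(G_x)=\av{u_x}$ and $G\equiv G_x(x)\le C\ln2\ell$. Given
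Eq.~(\ref{width}), we find for $a>0$ that
\begin{equation}
\ln\av{e^{\pm au_x}}=\tfrac12a^2G+E_\pm,\qquad
\|E_\pm\|_q\le aq^bw(\ell). \label{mgf}
\end{equation}
Take $a=h/(4G)$. Markov's inequality with $q=n\ln L$ shows that
$|E_\pm|\le ah/4$ for typical samples. For these, the thermal probability
obeys
\begin{equation}
{\rm Prob}(|u_x|>h/2)\le2e^{-h^2/(32G)}\le\exp(-ch\ln^7L) \label{tail}
\end{equation}
in every square of side at most $\ell$.

We start with the IV curve. Let $Q$ have side $\ell$, and confine its field
by walls $|u_x|\le B\equiv16h$. We will show that for typical samples every
observable $O$ satisfies
\begin{equation}
\Var O\le P\sum_{x\in Q}\av{(\partial O/\partial u_x)^2},\qquad
P=\exp(Ch\ln^6L). \label{gap}
\end{equation}
Thus the dynamics reflected at the walls has relaxation time at most $P$.
Let us first see that Eq.~(\ref{gap}) implies (III).

Center a copy of $Q$ at each site $z$ of the periodic lattice. Let $g$ solve
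$Ag=F'$ in $Q$. It is nonnegative and largest at $z$, where it is of order
$F'\ell^2$. We can therefore choose $F'\le F$ so that $g_z=10h$. Let $Y(t)$
be the stationary undriven process in $Q$, with phases $\theta-g$, no walls,
and the same noise as $u$. For any integer $k$, the field $g+Y-k$ solves
Eq.~(\ref{eom}) in $Q$ with force $F'$ and boundary value $-k$. For typical
samples, Eqs.~(\ref{tail}) and (\ref{gap}) hold for all the shifted phases.

Put $t_*=P^2$. Then $|Y|\le h$ in all the squares up to time $t_*$, except
with probability at most $t_*^{-5}$. To check this, apply Eq.~(\ref{tail})
at the multiples of a small constant time step. While $|Y|\le h$, the drift
moves $Y_x$ by less than $h/4$ in one step. The noise moves it by more than
$h/4$ with probability at most $e^{-ch^2}$.

Work on this event and start from $u=0$, so that $u\ge g+Y-11h$ initially.
This inequality persists in every square as long as $u\ge-11h$ everywhere.
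But at the centers it gives $u_z\ge-2h$ for all $z$. By continuity the level
$-11h$ is never reached, and $u\ge-2h$ up to time $t_*$.

We can now compare with the better boundary value $-2h$. Let $\tilde Y$ obey
the same equation as $Y$, starting from $2h-g-U$, where the $U_x$ are
independent and uniform on $[0,1]$. Then $u\ge g+\tilde Y-2h$. Comparison with
$Y\pm11h$ gives $|\tilde Y|\le12h<B$, so $\tilde Y$ coincides with the
reflected process. The initial density of that process relative to
equilibrium is at most $\exp(CL^2B^2)$. By Eq.~(\ref{gap}), its total
variation distance from equilibrium at time $t_*$ is at most
$\exp(CL^2B^2-P)$. Using Eq.~(\ref{tail}) once more, we find
\[
u_z(t_*)\ge10h-h-2h=7h\quad\mbox{for all $z$},
\]
except with probability at most $t_*^{-4}$.

Since $W'$ is bounded, $\min_zu_z(t_*)$ has root mean square at most $CLt_*$.
The exceptional event therefore contributes at most $CL/t_*$ to its mean,
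and $\av{\lfloor\min_zu_z(t_*)\rfloor}\ge1$. Lower the field to this flat
integer height and repeat. Order and periodicity give $v\ge1/t_*$, which is
Eq.~(\ref{gen}).

We turn to the relaxation time, and prove Eq.~(\ref{gap}) by a two-block
recursion~\cite{block}. Let $\Lambda\subset Q$ be a rectangle, with walls at
$\pm B$ and {\it arbitrary} boundary values in $[-B,B]$. If $\Lambda$ has
bounded size, its measure is a bounded perturbation of a Gaussian restricted
to a cube. Then Eq.~(\ref{gap}) holds there with a constant in place of
$P$~\cite{be}. Otherwise, cut its longer side, say the horizontal one, into
nearly equal thirds $S_1$, $M$, $S_2$. We claim that
\begin{equation}
\Var_\Lambda O\le e^{C\Delta}\,{\cal V},\qquad
{\cal V}\equiv\av{\Var_{M\cup S_2}O+\Var_{S_1\cup M}O},\qquad
\Delta=CB\ln^5L . \label{block}
\end{equation}
Each variance is conditional on the field outside the region indicated. Both
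smaller rectangles again have boundary values in $[-B,B]$. After $O(\ln L)$
iterations, Eq.~(\ref{block}) gives Eq.~(\ref{gap}).

To prove the claim we measure how strongly $M$ couples its two sides. Make
the walls in $M$ movable, $|u_y-c_y|\le B$. Split $M$ into a left half,
which includes its central column, and a right half. Let $\alpha$ list the
wall centers $c_y$ in the left half and the boundary values adjacent to that
half. Define $\beta$ likewise on the right. With $e^{\Psi(\alpha,\beta)}$
the partition function of $M$, put
\[
D(\alpha,\alpha';\beta,\beta')=\Psi(\alpha',\beta')+\Psi(\alpha,\beta)
-\Psi(\alpha',\beta)-\Psi(\alpha,\beta').
\]
The weight is log-supermodular jointly in $u$, $\alpha$ and $\beta$, and this
property survives integration over $u$~\cite{kr}. Hence $D\ge0$ when
$\alpha\le\alpha'$ and $\beta\le\beta'$. Call the data {\it physical} if all
$c_y=0$ and all boundary values lie in $[-B,B]$. We first show that, for
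typical samples and all physical data,
\begin{equation}
D(\alpha-\tfrac B2,\alpha+\tfrac B2;\beta-\tfrac B2,\beta+\tfrac B2)
\le CB^2\ln^5L . \label{big}
\end{equation}

The idea is to decouple the halves with springs of small total strength. Let
$R=\ln^2L$. Let $\rho(y)$ be the distance from $y$ to the nearer of the two
boundary sites at the ends of the central column. Add an energy
$\frac12m_yu_y^2$ at each $y\in M$, with $m_y=R^2/\rho(y)^2$. Let $\Sigma$ be
the part of the central column where $\rho>R$. Delete the bonds, at most $2R$
in number, that join the rest of the column to the right half. All four
systems in Eq.~(\ref{big}) have $|u|\le2B$, and $\sum_ym_y\le CR^2\ln L$. So
these changes alter each $\Psi$ by at most $CB^2\ln^5L$. It suffices to show
that $D\le C$ after the changes.

Now the halves interact only through $\Sigma$. If $\Sigma$ is empty, $D=0$.
Otherwise let $p_{\pm\pm}$ be the densities of $u|_\Sigma$ in the four
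systems. Each $e^\Psi p$ is a left factor times a right factor, so
$e^Dp_{++}p_{--}=p_{+-}p_{-+}$. Therefore
\begin{equation}
e^{D/2}\int\sqrt{p_{++}p_{--}}\le1 , \label{bhat}
\end{equation}
and we need only show that $p_{++}$ and $p_{--}$ are close.

Let $x$ belong to $\Sigma$ or be adjacent to it. The square $Q_x$ of radius
$\lfloor\rho(x)/10\rfloor$ about $x$ lies in $M$. Let $\pi^\pm$ be the Gibbs
measures in $Q_x$ with the springs, no walls, and boundary values $\pm2B$.
These boundary values do not depend on the sample, so the tilt symmetry
applies. Let $\varphi$ minimize the elastic and spring energy with boundary
value $1$. Shifting $u$ by $\pm2B\varphi$ gives
\begin{equation}
\overline{\pi^+(u_x)-\pi^-(u_x)}=4B\varphi_x\le CBe^{-cR}. \label{screen}
\end{equation}
The inequality follows from the maximum principle, by comparison with
$\cosh k(y_1-x_1)+\cosh k(y_2-x_2)$ for $k=cR/\rho(x)$. The difference under
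the overbar is nonnegative. So for typical samples it is negligible, for all
$\Lambda$ and $x$ at once.

Under $\pi^+$ the field exceeds $-2h$ throughout $Q_x$, up to a negligible
probability. To see this, impose the wall $u\le0$, then drop the springs,
and then reduce the boundary value to $-h$. Each operation lowers the
measure, and Eq.~(\ref{tail}) applies to the result. In the same way the field
is below $2h$ under $\pi^-$.

In any of the four systems, whatever the field outside $Q_x$, the law in $Q_x$
lies between $\pi^-(\cdot\,|u\le B/2)$ and $\pi^+(\cdot\,|u\ge-B/2)$. We have
just seen that these conditionings have negligible effect. By
Eq.~(\ref{screen}), an ordered coupling of the $++$ and $--$ systems thus has
negligible mean difference at $x$. Also $|u_x|\le3h$, up to a negligible
probability. Now condition both systems on the neighbors of $\Sigma$. On the
cube $|u|\le B/2$, which carries almost all the probability, the two
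conditional weights on $\Sigma$ differ only by negligible linear fields. Hence
$\int|p_{++}-p_{--}|\to0$. With Eq.~(\ref{bhat}), this proves
Eq.~(\ref{big}).

Periodicity now gains a factor of $B$. The left side of Eq.~(\ref{big}) is a
sum of $B^2$ nonnegative terms,
\[
D(\alpha+j,\alpha+j+1;\beta+k,\beta+k+1),\qquad -B/2\le j,k<B/2 .
\]
The $B$ terms with $j=k$ are equal, because they differ by a global integer
shift. Since $D$ can only decrease when its intervals shrink, physical data
satisfy
\begin{equation}
D(\alpha,\alpha';\beta,\beta')\le\Delta\quad\mbox{if}\quad
\alpha\le\alpha'\le\alpha+1,\quad\beta\le\beta'\le\beta+1 . \label{small}
\end{equation}

Return to $\Lambda$, and write $\sigma$ and $\xi$ for the fields on $S_1$ and
$S_2$. Let $\pi_\sigma$ be the law of $\xi$ given $\sigma$. Take
$\sigma\le\sigma'\le\sigma+1$ and put $J=d\pi_{\sigma'}/d\pi_\sigma$. By
Eq.~(\ref{unit}), the two laws can be coupled with $\xi\le\xi'\le\xi+1$. By
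Eq.~(\ref{small}), $J(\xi')\le e^\Delta J(\xi)$ in this coupling. As
$\pi_\sigma(J\le2)\ge1/2$, we get $\pi_{\sigma'}(J\le2e^\Delta)\ge1/2$. The
two laws therefore have a common part of mass at least $e^{-\Delta}/4$.

Let $O_1(\sigma)$ and $O_2(\xi)$ be the conditional means of $O$ given
$\sigma$ and given $\xi$. Integrating over the common part yields
\begin{equation}
[O_1(\sigma)-O_1(\sigma')]^2\le{\cal E}(\sigma)+{\cal E}(\sigma'),\qquad
{\cal E}(\sigma)=8e^\Delta\!\int[O_1(\sigma)-O_2(\xi)]^2\,d\pi_\sigma(\xi).
\label{pair}
\end{equation}
Inserting $O$ between $O_1$ and $O_2$ shows that
$\av{{\cal E}}\le16e^\Delta{\cal V}$.

Equation (\ref{pair}) controls only steps of at most one period. To bound
the whole variance of $O_1$, reveal the sites of $S_1$ one at a time. Fix the
values already revealed, and let $p(t)$ be the density of the next value
$u_x=t$. Let $O_1[t]$ and ${\cal E}[t]$ be the conditional means given this
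value too. Equations (\ref{unit}) and (\ref{pair}) give
\begin{equation}
(O_1[t]-O_1[t'])^2\le{\cal E}[t]+{\cal E}[t']\qquad\mbox{for }|t-t'|\le1 .
\label{one}
\end{equation}
The density $p$ has no deep minima. Indeed, summing over the neighbors $y$ of
$x$,
\[
-(\ln p)'(t)=\kappa\sum_y\left(t-\av{u_y}_t\right)+W'(t-\theta_x).
\]
For $t'>t$, Eq.~(\ref{unit}) gives $\av{u_y}_{t'}-\av{u_y}_t\le t'-t+1$. So
once $-(\ln p)'$ has been positive, it stays above $-C$. It follows that
\begin{equation}
p(t)\ge e^{-CB}\min\{p(s),p(s')\}\qquad\mbox{for }s<t<s'. \label{dip}
\end{equation}

Join $s$ to $s'$ by the points $t_j=s+j(s'-s)/(2B)$, $0\le j\le2B$. By
Eq.~(\ref{one}) and the Schwarz inequality,
\[
\Var_pO_1[t]\le4B\sum_j\iint_{s<s'}p(s)p(s')\,{\cal E}[t_j]\,ds\,ds'
\le e^{CB}\int p(t)\,{\cal E}[t]\,dt .
\]
The last step is immediate for $j=0$ and $j=2B$. For other $j$,
Eq.~(\ref{dip}) gives $p(s)p(s')\le e^{CB}p(t_j)[p(s)+p(s')]$. We then trade
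$s'$ for $t_j$ in the first term, and $s$ for $t_j$ in the second, with
Jacobian at most $2B$. The increments from successive sites are orthogonal, so
$\Var O_1\le L^2e^{CB}\av{{\cal E}}$. Since
$\Var_\Lambda O\le\Var O_1+{\cal V}$, we have proved Eq.~(\ref{block}), and
with it (III).

It remains to bound the static width. As in Ref.~\cite{dehp}, we deduce it
from the change in free energy under a shift of the disorder. The new step is
to estimate that change by rounding the shift at random, scale by scale, to an
integer function. An integer shift changes nothing.

Call $\psi$ an {\it $r$-bump} if it vanishes outside $Q$ and outside some
$r\times r$ square, and changes by at most $1/r$ along every bond. Then
$|\psi|\le1$ and $(\psi,A\psi)\le4\kappa$. Suppose that
\begin{equation}
\|X(\psi)\|_q\le Cq^br^\nu \label{ind}
\end{equation}
for all $Q$, all $q\ge2$, all $r$ and all $r$-bumps. By Eq.~(\ref{X}), this is
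true with $b=0$ and $\nu=2$. We claim that for $\delta>0$ and $1\le a\le r$,
\begin{equation}
\|f(\theta-a\psi)-f(\theta)\|_q\le Cq^{b+1/2}r^\delta(ar)^{1/2}(r/a)^\gamma,
\qquad\gamma=\max(\nu-\tfrac12,0). \label{round}
\end{equation}

A {\it $d$-cell} is the intersection of $Q$ with a square of the grid of
spacing $d$. It is {\it active} for a function $\phi$ unless $\phi$ is
integer valued on it. We construct a sequence of functions $\phi$ and scales
$d$ with two properties: $\phi$ changes by at most $1/d$ along a bond, and
its number $n$ of active $d$-cells obeys $nd\le Car$. Both hold for
$\phi=a\psi$ and $d=\lfloor r/a\rfloor$.

Let $K=\lceil r^\delta\rceil$, and suppose that $d\ge5K$. Let $\Gamma(t)$ be
the integer nearest to $t$, with each jump replaced by a centered linear ramp
of width $1/K$. If $s$ is uniform on $[-\frac12,\frac12]$, then $\Gamma(t+s)$
has mean $t$. For each active cell $i$, draw such an $s_i$ independently and
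set
\[
\omega_i=\chi_i\,[\Gamma(\phi+s_i)-\phi],\qquad\phi'=\phi+\sum_i\omega_i .
\]
Here $\chi_i(y)$ is the smaller of $1$ and $K/d$ times the distance from $y$
to the complement of the cell. The $\omega_i$ are independent with mean zero,
and each $\omega_i/(2K)$ is a $d$-bump. Also, $\phi'$ changes by at most
$5K/d$ along a bond, so we take $d'=\lfloor d/(5K)\rfloor$.

Every $d'$-cell active for $\phi'$ meets some active cell $i$. Of the
$O(K^2)$ small cells meeting $i$, all but $O(K)$ lie where $\chi_i=1$. On each
of those, $\phi$ varies by at most $1/K$, so $\phi+s_i$ meets a ramp with
probability at most $2/K$. The new number $n'$ of active cells thus has mean
at most $CKn$. Hence $n'd'\le Cnd$ with probability at least $1/2$.

For fixed $\theta$, the $X(\omega_i)$ are independent with mean zero. The
Marcinkiewicz--Zygmund inequality bounds the $L^q$ norm of such a sum by
$C\sqrt q$ times that of $[\sum_iX(\omega_i)^2]^{1/2}$. Averaging over
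$\theta$ and using Eq.~(\ref{ind}) and Markov's inequality, we find
\[
\|X(\phi'-\phi)\|_q\le C\sqrt{qn}\,Kq^bd^\nu
\le Cq^{b+1/2}K(ar)^{1/2}d^{\nu-1/2}
\]
with probability at least $3/4$ over the $s_i$. Fix a choice of the $s_i$ for
which both this bound and $n'd'\le Cnd$ hold. It does not depend on $\theta$.
By Eq.~(\ref{lip}), the step from $\phi$ to $\phi'$ costs no more than the
right side of Eq.~(\ref{round}).

After at most $1/\delta$ steps we reach $d<5K$, so the constants stay bounded.
At most $nd^2\le CKar$ values are then noninteger. Round each of them
independently up or down, preserving its mean. By Eq.~(\ref{X}), each site
contributes a bounded term to $X$, so the same argument gives a cost
$C(qKar)^{1/2}$. The final $\phi$ is integer valued, and
$f(\theta-\phi)=f(\theta)$. Adding the costs proves Eq.~(\ref{round}).

Apply Jensen's inequality to Eq.~(\ref{tilt}) with $\phi=\pm a\psi$. Then
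Eq.~(\ref{round}) gives
\[
\|X(\psi)\|_q\le2\kappa a+Cq^{b+1/2}r^\delta(r/a)^{1/2+\gamma}.
\]
Choosing $a=r^{(1+2\gamma)/(3+2\gamma)}$, we recover Eq.~(\ref{ind}) with
\begin{equation}
b\to b+\tfrac12,\qquad\nu\to\frac{1+2\gamma}{3+2\gamma}+\delta .
\end{equation}
Three rounds take $\nu$ through $2\to2/3\to2/5\to1/3$, up to $O(\delta)$, and
end with $b=3/2$.

Finally, $0\le G_x\le C\ln2\ell$. At distance $r$ from $x$, the increments of
$G_x$ are at most $C\ln(2\ell)/(1+r)$. This is the gradient estimate for
harmonic functions, extended to the edges of $Q$ by odd reflection. A dyadic
partition of unity thus writes $G_x$ as $O(\ln2\ell)$ terms, each
$C\ln2\ell$ times an $r$-bump with $r\le C\ell$. Since $\av{u_x}=X(G_x)$, this
proves Eq.~(\ref{width}). For the mean square, take $a=1/w(\ell)$ in
Eq.~(\ref{mgf}) and use $\av{V^2}^{1/2}\le1+\ln\av{e^V}$ with $V=a|u_x|$.
This completes the proof of (II), and hence of (I).

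In conclusion, the roughness exponent of the random phase model is at most
$1/3$ at every positive temperature. This excludes a mean square displacement
linear in the size, as a law $C(r)\sim r$ would require. The creep exponent is
at most $1/5$, for all sizes from $L=1/F$ up to $\exp(F^{-o(1)})$. Result
(III) also limits the purely dynamic scenario of Ref.~\cite{bh}. Suppose that
Eq.~(\ref{width}) holds with $w$ a power of $\ln\ell$, as both the RG and the
variational theories suggest. Then $v\ge\exp[-\ln^C(1/F)]$ in samples of size
$L=F^{-k}$ for any fixed $k\ge1$, and stretched exponential creep is
impossible.

These results stop short of the power law in Eq.~(\ref{rg}). We have not
proved that the width is polylogarithmic. Our bounds are one-sided, so they
do not locate $T_g$. The factor $(\ln L)^C$ also prevents us from taking
$L\to\infty$ at fixed $F$. However, any better static bound of the form
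(\ref{width}) now gives a better bound on the IV curve through (III).

\begin{thebibliography}{99}
\bibitem{mpaf} M. P. A. Fisher, Phys. Rev. Lett. {\bf 62}, 1415 (1989).

\bibitem{creep} M. V. Feigel'man, V. B. Geshkenbein, A. I. Larkin and
V. M. Vinokur, Phys. Rev. Lett. {\bf 63}, 2303 (1989); P. Chauve,
T. Giamarchi and P. Le Doussal, Phys. Rev. B {\bf 62}, 6241 (2000).

\bibitem{iv} L. B. Ioffe and V. M. Vinokur, J. Phys. C {\bf 20}, 6149 (1987).

\bibitem{bh} G. G. Batrouni and T. Hwa, Phys. Rev. Lett. {\bf 72}, 4133
(1994), cond-mat/9403086.

\bibitem{num} H. Rieger, cond-mat/9503092; D. J. Lancaster and
J. J. Ruiz-Lorenzo, cond-mat/9507137.

\bibitem{rg} J. L. Cardy and S. Ostlund, Phys. Rev. B {\bf 25}, 6899 (1982);
J. Toner and D. P. DiVincenzo, Phys. Rev. B {\bf 41}, 632 (1990).

\bibitem{ts} Y.-C. Tsai and Y. Shapir, Phys. Rev. Lett. {\bf 69}, 1773 (1992).

\bibitem{two} Z. Ristivojevic, P. Le Doussal and K. J. Wiese,
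arXiv:1204.6221.

\bibitem{var} S. E. Korshunov, Phys. Rev. B {\bf 48}, 3969 (1993);
T. Giamarchi and P. Le Doussal, Phys. Rev. Lett. {\bf 72}, 1530 (1994).

\bibitem{bk} L. Balents and M. Kardar, Nucl. Phys. B {\bf 393}, 480 (1993).

\bibitem{gs} C. Garban and A. Sep\'ulveda, arXiv:2002.12284.

\bibitem{dehp} B. Dembin, D. Elboim, D. Hadas and R. Peled,
arXiv:2401.06768, Theorem 1.2 and Sec.~6.4. For recent refinements of the
general variance bounds behind such estimates, see Z.-Y. Su,
arXiv:2611.31241.

\bibitem{order} A. A. Middleton, Phys. Rev. Lett. {\bf 68}, 670 (1992);
R. Holley, Commun. Math. Phys. {\bf 36}, 227 (1974); C. J. Preston, Commun.
Math. Phys. {\bf 36}, 233 (1974).

\bibitem{sts} U. Schulz, J. Villain, E. Br\'ezin and H. Orland, J. Stat. Phys.
{\bf 51}, 1 (1988); T. Hwa and D. S. Fisher, Phys. Rev. Lett. {\bf 72}, 2466
(1994).

\bibitem{block} The recursion over overlapping rectangles is a standard method
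for spectral gaps. See F. Martinelli, in Lecture Notes in Mathematics
{\bf 1717} (Springer, 1999); L. Bertini, N. Cancrini and F. Cesi, Ann. Inst.
H. Poincar\'e Probab. Statist. {\bf 38}, 385 (2002).

\bibitem{be} A uniformly log-concave measure on a convex set satisfies a
Poincar\'e inequality: H. J. Brascamp and E. H. Lieb, J. Funct. Anal.
{\bf 22}, 366 (1976). Adding an energy of oscillation $E$ multiplies the
constant by at most $e^{E}$: R. Holley and D. Stroock, J. Stat. Phys.
{\bf 46}, 1159 (1987).

\bibitem{kr} A weight $p$ is log-supermodular if
$p(u\vee u')p(u\wedge u')\ge p(u)p(u')$. Its marginals then have the same
property: S. Karlin and Y. Rinott, J. Multivariate Anal. {\bf 10}, 467 (1980).
\end{thebibliography}

\end{document}
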